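\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\td}{\operatorname{td}}
\newcommand{\eps}{\varepsilon}

\title{A Short Construction of Regular $K_3$-Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{triangle-distinct}, or $K_3$-irregular, if no two of its vertices lie in the same number of triangles. Zhang recently proved that an $r$-regular triangle-distinct graph exists for every $r\ge9$. We give a short proof of this theorem. For each $r\ge26$, of either parity, one adjacency table defines an $r$-regular graph on six blocks of vertices. Its triangle-degrees form six arithmetic progressions lying in disjoint intervals. The argument needs no switching, no exceptional parameters and no computer verification. As in Zhang's proof, the remaining small regularities, here $9\le r\le25$, are covered by the examples of Hak, Kozerenko, and Serdiuk.
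\end{abstract}

\section{Introduction and main results}
All graphs are finite and simple. The \emph{triangle-degree} $\td(v)$ of a vertex $v$ is the number of triangles that contain it. This is the case $F=K_3$ of the $F$-degree introduced in \cite{ChartrandHolbert1987}. A graph is \emph{triangle-distinct} if the function $\td$ is injective on its vertices.

Whether a regular graph can be triangle-distinct was asked by Chartrand, Erd\H{o}s, and Oellermann \cite{ChartrandErdos1988}, and again by Berikkyzy et al.\ \cite{Berikkyzy2024}. The first examples came from a computer search by Stevanovi\'c et al.\ \cite{Stevanovic2024}. Hak, Kozerenko, and Serdiuk found examples of each regularity from $9$ to $30$ and excluded all regularities up to $8$ \cite{Hak2026,HakNo8}. Zhang \cite{Zhang2026} then supplied an infinite family covering every $r\ge30$, and so obtained the following result.

\begin{theorem}[Zhang]\label{thm:main}
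An $r$-regular triangle-distinct graph exists for every integer $r\ge9$.
\end{theorem}

Zhang starts from two threshold blocks whose triangle-degrees are quadratic in the vertex index and occur in equal pairs. A sequence of $2$-switches removes all but three of the coincidences. Those three are handled by further switches, two parity cases and a discriminant argument, and 24 parameter values are checked by computer. A later construction of Zhang \cite{ZhangCofinite} achieves order $r+o(r)$, but it uses computer-certified seed graphs and applies only to very large $r$.

We replace this analysis by a family in which no coincidence arises.

\begin{theorem}\label{thm:m}
Let $m\ge13$ be an integer and let $\eps\in\{0,1\}$. The graph $G_{m,\eps}$ of Definition~\ref{def:G} is a $(2m+\eps)$-regular triangle-distinct graph on $6m-1+\eps$ vertices.
\end{theorem}

Theorem~\ref{thm:m} covers every $r\ge26$, and its proof uses no outside result. To deduce Theorem~\ref{thm:main} we quote the known examples for $9\le r\le25$, where \cite{Zhang2026} quotes them for $9\le r\le29$. Our graphs have about $3r$ vertices, so we do not recover the order of about $2r$ attained in \cite{Zhang2026}.

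The idea is to make every triangle-degree \emph{linear} in the vertex index. Three ordered blocks $A,B,C$ are joined cyclically by half graphs, that is, by rules of the form $i<j$, and span no triangle. Three more blocks $X,Y,Z$ are attached so that each $AB$-edge lies in two triangles, each $BC$-edge in one, and each $CA$-edge in none. These triangles give every block a nonzero slope. The remaining triangles are permuted by a rotation of the indices, so they add a constant on each block. Placing a cycle on $Y$ and its complement on $X$ makes the six constants far enough apart.

Two ingredients come from earlier work. Zhang \cite{Zhang2026} also obtains regularity by combining threshold patterns whose degrees run in opposite directions. The cyclic arrangement of three half graphs is the triangle-free pattern familiar from the Andr\'asfai graphs \cite{Andrasfai1964}.

Section~2 defines the graph and checks its degrees. Section~3 lists and counts its triangles. Section~4 deduces both theorems.

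\section{The block construction}
Fix $m\ge13$ and $\eps\in\{0,1\}$. For $i,j\in\{0,\ldots,m-1\}$, write
\[
 i\sim j\iff i-j\equiv\pm1\pmod m.
\]
In particular, $i\not\sim i$. Subscripts such as $i\pm1$ are read modulo $m$, while inequalities between indices compare integers.

\begin{definition}\label{def:G}
The graph $G_{m,\eps}$ has six blocks $A,B,C,X,Y,Z$, with vertices
\[
 A_i,\ B_i,\ X_i,\ Y_i,\ Z_i\quad(0\le i\le m-1),
 \qquad C_i\quad(1-\eps\le i\le m-1).
\]
Two vertices are adjacent exactly when they satisfy the corresponding condition in the following symmetric table. A dash means that they are never adjacent.
\[
\begin{array}{c|cccccc}
 & A_j & B_j & C_j & X_j & Y_j & Z_j\\ \hline
A_i & - & i<j & j\le i & \text{always} & i=j & -\\
B_i & j<i & - & i<j+\eps & i=j & i\ne j & i=j\\
C_i & i\le j & j<i+\eps & - & - & - & \text{always}\\
X_i & \text{always} & i=j & - & i\ne j,\ i\not\sim j & i=j,\ \eps=1 & i\sim j\\
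Y_i & i=j & i\ne j & - & i=j,\ \eps=1 & i\sim j & i\not\sim j\\
Z_i & - & i=j & \text{always} & i\sim j & i\not\sim j & -
\end{array}
\]
\end{definition}

Thus $Y$ induces an $m$-cycle, $X$ induces the complement of an $m$-cycle, and the other four blocks are independent sets. The vertex $C_0$ is present only when $\eps=1$.

\begin{lemma}\label{lem:regular}
The graph $G_{m,\eps}$ is $(2m+\eps)$-regular on $6m-1+\eps$ vertices.
\end{lemma}
\begin{proof}
The block $C$ has $m-1+\eps$ vertices and every other block has $m$. By Definition~\ref{def:G}, the numbers of neighbors in each block are
\[
\begin{array}{c|cccccc}
 & A & B & C & X & Y & Z\\ \hline
A_i & 0 & m-1-i & i+\eps & m & 1 & 0\\
B_i & i & 0 & m-1-i+\eps & 1 & m-1 & 1\\
C_i & m-i & i+\eps & 0 & 0 & 0 & m\\
X_i & m & 1 & 0 & m-3 & \eps & 2\\
Y_i & 1 & m-1 & 0 & \eps & 2 & m-2\\
Z_i & 0 & 1 & m-1+\eps & 2 & m-2 & 0
\end{array}
\]
Each row sums to $2m+\eps$.
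\end{proof}

\section{The triangle-degree spectrum}
The \emph{type} of a triangle is the list of the blocks containing its three vertices.

\begin{lemma}[triangles by type]\label{lem:types}
Every triangle of $G_{m,\eps}$ has one of the ten types below. Each entry is the number of triangles of that type containing the vertex at the head of the column. Blank entries are zero.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccccc}
\text{type} & A_i & B_i & C_i & X_i & Y_i & Z_i\\ \hline
ABX & m-1-i & i & & i & & \\
ABY & m-1-i & i & & & m-1-i & \\
BCZ & & m-1-i+\eps & i+\eps & & & m-1-i+\eps\\ \hline
AXX & m(m-3)/2 & & & m(m-3) & & \\
AXY & \eps & & & \eps & \eps & \\
BYY & & m-2 & & & 2(m-2) & \\
BYZ & & m-3 & & & m-3 & m-3\\ \hline
XXX & & & & \binom{m-4}{2} & & \\
XXZ & & & & 2 & & 1\\
YYZ & & & & & 2(m-4) & m-4
\end{array}
\]
\end{lemma}
\begin{proof}
Put $S=A\cup B\cup C$ and $T=X\cup Y\cup Z$. The neighborhoods in $T$ of the vertices of $S$ are
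\begin{equation}\label{eq:nbhd}
\begin{aligned}
 N(A_i)\cap T&=X\cup\{Y_i\},\\
 N(B_i)\cap T&=\{X_i,Z_i\}\cup(Y\setminus\{Y_i\}),\\
 N(C_i)\cap T&=Z.
\end{aligned}
\end{equation}
We sort the triangles by their number of vertices in $S$.

\smallskip
\emph{Three vertices in $S$.} Since $A,B,C$ are independent, such a triangle would be of the form $A_iB_jC_l$. Its edges would give $i<j\le l\le i$, which is impossible.

\smallskip
\emph{Two vertices in $S$.} By \eqref{eq:nbhd}, an edge $A_iB_j$ has the two common neighbors $X_j$ and $Y_i$, an edge $B_iC_j$ has the single common neighbor $Z_i$, and an edge between $C$ and $A$ has none. The triangles are therefore
\[
 A_iB_jX_j\ \text{ and }\ A_iB_jY_i\quad(i<j),
 \qquad B_iC_jZ_i\quad(i<j+\eps).
\]
Counting the choices of the free index gives the first three rows.

\smallskip
The remaining triangles use no edge inside $S$. They also avoid $C$, because $Z$ is independent. The rotation $i\mapsto i+1$ of the five blocks other than $C$ preserves every adjacency rule among them except the rule between $A$ and $B$. It therefore permutes the remaining triangles of each type, and their counts are constant on each block. These five blocks have equal size. By double counting, the entries in each remaining row are thus proportional to the number of times each block occurs in the type, and it suffices to compute one nonzero entry per row.

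\smallskip
\emph{One vertex in $S$.} We count the edges inside the sets in \eqref{eq:nbhd}. The set $X\cup\{Y_i\}$ spans the $m(m-3)/2$ edges of $X$, together with $X_iY_i$ if $\eps=1$. This gives the rows $AXX$ and $AXY$.

In $N(B_i)\cap T$ the vertex $X_i$ is isolated. The edges of this set are the $m-2$ cycle edges avoiding $Y_i$ and the $m-3$ edges $Z_iY_j$ with $j\notin\{i-1,i,i+1\}$. This gives the rows $BYY$ and $BYZ$.

\smallskip
\emph{No vertex in $S$.} The edges between $X$ and $Y$ form a matching, possibly empty, and $Y$ contains no triangle. Hence a triangle in $X\cup Y$ lies in $X$. The $m-3$ neighbors of $X_i$ in $X$ have cyclically consecutive indices, so exactly $m-4$ pairs of them are nonadjacent. They span $\binom{m-3}{2}-(m-4)=\binom{m-4}{2}$ edges, which gives the row $XXX$.

Every other triangle in $T$ contains some $Z_i$, and
\[
 N(Z_i)\cap T=\{X_{i-1},X_{i+1}\}\cup\bigl(Y\setminus\{Y_{i-1},Y_{i+1}\}\bigr).
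\]
This set contains no edge between $X$ and $Y$, since such edges join equal indices. It spans the edge $X_{i-1}X_{i+1}$ and the $m-4$ cycle edges avoiding $Y_{i-1}$ and $Y_{i+1}$. This gives the rows $XXZ$ and $YYZ$.
\end{proof}

\begin{proposition}[six disjoint progressions]\label{prop:spectrum}
The triangle-degrees of $G_{m,\eps}$ are as follows, and they are pairwise distinct.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
v & \td(v)-\eps & \text{interval containing these values}\\ \hline
C_i & i & [\,0,\ m-1\,]\\
Z_i & 3m-7-i & [\,2m-6,\ 3m-7\,]\\
B_i & 3m-6+i & [\,3m-6,\ 4m-7\,]\\
Y_i & 6m-16-i & [\,5m-15,\ 6m-16\,]\\
A_i & \frac12m(m-3)+2(m-1-i) & [\,\frac12m(m-3),\ \frac12m(m-3)+2m-2\,]\\
X_i & m(m-3)+\binom{m-4}{2}+2+i & [\,m(m-3),\ \infty)
\end{array}
\]
\end{proposition}
\begin{proof}
The formulas are the column sums in Lemma~\ref{lem:types}. Each is strictly monotone in $i$, so vertices of the same block have different triangle-degrees. Subtracting the right endpoint of each interval from the left endpoint of the next gives
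\[
 m-5,\qquad 1,\qquad m-8,\qquad \tfrac12(m-2)(m-13)+3,\qquad \tfrac12m(m-7)+2.
\]
All five numbers are positive for $m\ge13$, so the six intervals are disjoint.
\end{proof}

For example, $G_{13,0}$ is $26$-regular on $77$ vertices, and its triangle-degrees are
\[
 \underbrace{1,\ldots,12}_{C},\quad
 \underbrace{20,\ldots,32}_{Z},\quad
 \underbrace{33,\ldots,45}_{B},\quad
 \underbrace{50,\ldots,62}_{Y},\quad
 \underbrace{65,67,\ldots,89}_{A},\quad
 \underbrace{168,\ldots,180}_{X}.
\]

\section{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:m}]
Lemma~\ref{lem:regular} gives the order and the regularity, and Proposition~\ref{prop:spectrum} shows that the graph is triangle-distinct.
\end{proof}

The only result that we quote is the following finite one. Its graphs were found by computer search and are archived in \cite{HakSoftware2026}.

\begin{proposition}[Hak, Kozerenko, and Serdiuk \cite{Hak2026}]\label{prop:small}
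For each integer $r$ with $9\le r\le30$, there is an $r$-regular triangle-distinct graph.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r\ge26$, write $r=2m+\eps$ with $\eps\in\{0,1\}$. Then $m\ge13$, and Theorem~\ref{thm:m} applies. If $9\le r\le25$, use Proposition~\ref{prop:small}.
\end{proof}

\section*{Data Availability Statement}
This paper produces no data or code. The examples quoted for $9\le r\le25$ are available from \cite{HakSoftware2026}.

\end{document}
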